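\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\sloppy

\title{The Backhaul Cost of Channel State Information in Uplink Cloud Radio Access Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the uplink of a cloud radio access network (C-RAN) with $K$
users and $L$ single-antenna base-stations (BSs). Each BS knows its own fading
coefficients, but the central processor (CP) learns only what is sent over the
backhaul. Existing capacity approximations give the channel to the CP for free.
We remove this assumption and determine the sum capacity to within
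$O(\log\log P)$ bits at power $P$. The result holds for all $K$ and $L$, all
backhaul capacities, and all ergodic fading processes of finite entropy rate that
are independent across the BSs. The answer is the value of an explicit linear
program. With a sum backhaul of $c\log P$, the multiplexing gain is the piecewise
linear function of $c$ through the points $(k^2,k)$, $0\le k\le\min\{K,L\}$. It
therefore grows as $\sqrt c$, whereas the cut-set bound grows as $c$. Scheduling
and single-user compression of the signals and the channel coefficients attain
this tradeoff. The converse applies to every code, including decode-and-forward
and compute-and-forward schemes. It rests on a multiscale Fourier analysis of an
arbitrary BS encoder. For block fading with coherence time $T$ and $K\le L$, the
full multiplexing gain $K$ is shown to be achievable if and only if
$c\ge K(1+(K-1)/T)$.
\end{abstract}

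\section{Introduction}

\IEEEPARstart{I}{n} the uplink of a cloud radio access network (C-RAN), the
base-stations (BSs) describe their received signals over digital backhaul links to
a central processor (CP), which decodes all users jointly. This architecture turns
intercell interference into multiplexing gain. Its main cost is the backhaul, so
the basic question is how much backhaul a given throughput requires.

Zhou and Yu \cite{ZY} show that, under a sum backhaul constraint,
compress-and-forward comes within one bit per BS of the cut-set bound. At a large
power $P$, a backhaul of about $k\log P$ bits per channel use then supports $k$
spatial streams. This result assumes that the CP has the channel state information
(CSI) at no cost. But the channel is measured at the BSs, and its only route to
the CP is the backhaul itself.

The obvious remedy is to forward the CSI. If $k$ users are active and the channel
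keeps changing, each of $k$ BSs can send one signal sample and $k-1$ ratios of
channel coefficients. This costs $k^2\log P$ bits per channel use. It is not clear
that such a price is necessary. When one user is active, a BS can decode the
message and forward no CSI at all. With more users, it might decode part of the
messages or an integer combination of the codewords. The users might also design
their codebooks so that a coarse description of the channel suffices. This paper
shows that no such strategy reduces the price.

\subsection{Related Work}

Compress-and-forward for the uplink C-RAN is developed in \cite{SSSK,SSPS}.
Capacity approximations are given in \cite{ZY,ZXYC,GHK}, and the case of BSs that
do not know the codebooks is treated in \cite{AZCS}. Approximations for fading
relay networks appear in \cite{NNW,KOE}. In all of these capacity results, the
destination knows the channel.

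Imperfect CSI in C-RAN is studied in \cite{MF}, and joint compression of the signal
and the CSI in \cite{KSKS}. The scheme used here is a simple member of the
estimate-compress-forward family of \cite{KSKS}. The model in which only the relays
know the fading is considered in \cite{CSTVY,XYCS,XWCS}, for relays that do not
know the codebook. The upper bounds there are obtained by revealing the channel to
the destination, so they do not charge for the CSI. Compute-and-forward \cite{NG}
offers an alternative in which a BS forwards integer coefficients in place of the
channel.

Converses stronger than the cut-set bound are known for static Gaussian relay and
diamond channels; see \cite{WO,LO,GLL} and the references therein. Like
\cite{SSSK}, they use the entropy of the relay message given the input, as does
this paper. In those settings the improvement is a bounded number of bits. Here it
grows as $\log P$. A loss of multiplexing gain due to limited CSI at the
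\emph{transmitter} is proved in \cite{DJ} by a different method. To the best of our
knowledge, no earlier converse shows a loss of multiplexing gain due to the
transport of receiver CSI.

Two of our tools come from other fields. The first is the $L^2$ smoothing of the
Radon transform, used by Falconer \cite{Fal} and by Peres and Schlag \cite{PS} to
bound the exceptional directions of a projection. A finite-field counterpart is the
incidence bound of Vinh \cite{Vinh}. The second is the greedy description of the
Lov\'asz extension of a submodular function \cite{Lov}.

\subsection{Main Contributions}

From a capacity perspective, this paper determines the sum capacity with local CSI
to within $O(\log\log P)$ bits, uniformly over the backhaul capacities
(Theorem~\ref{thm:main}). Under a sum constraint, the result is a square-root law:
$k$ streams require $k^2\log P$ bits of backhaul (Theorem~\ref{thm:sum}). For block
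fading, the least backhaul that supports the full multiplexing gain is found for
every coherence time (Theorem~\ref{thm:block}).

From a design perspective, the optimal tradeoff needs neither Wyner-Ziv coding nor
structured codes. It suffices to schedule as many BSs as users, and to let each
scheduled BS compress its normalized signal and channel on its own.

The main technical result is Lemma~\ref{lem:key}. It assigns a resolution to an
arbitrary BS encoder, for an arbitrary codebook and block length. This resolution
bounds the useful information in the BS message from above, and it bounds the
wasted backhaul from below.

\subsection{Paper Organization and Notation}

Section~\ref{sec:pre} gives the model and the coding scheme.
Section~\ref{sec:conv} develops the converse, and Section~\ref{sec:cap} derives the
capacity results. Section~\ref{sec:end} concludes the paper. The longer proofs are
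in the appendices.

Logarithms are base $2$, and $P\ge16$. The letter $\kappa$ denotes a constant that
may change from line to line. It depends only on $K$, $L$ and the fading laws, and
so do the constants in $O(\cdot)$. For block length $n$, we write $a\lesssim b$ if
$a\le b+\kappa n\log\log P$. The density of $\mathcal{CN}(0,s)$ is $\gamma_s$. For
a set $\cJ$, we write $\lambda(\cJ)=\sum_{l\in\cJ}\lambda_l$.

\section{Preliminaries}\label{sec:pre}

\subsection{System Model}

There are $K$ users and $L$ BSs, each with one antenna. At time $t$, BS $l$ receives
\begin{equation*}
Y_l(t)=\h_l(t)^T\X(t)+Z_l(t),
\end{equation*}
where $\X(t)\in\mathbb{C}^K$ contains the user inputs and the noise is i.i.d.\
$\mathcal{CN}(0,1)$. Each user has an independent message and average power at
most $P$.

The fading processes $\{\h_l(t)\}$, $l=1,\ldots,L$, are independent of each other,
of the messages and of the noise. They are jointly stationary and ergodic, and each
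has a finite second moment and a finite differential entropy rate. This is the
regular fading of \cite{LM}. It includes Rayleigh and Rician fading with arbitrary
nonzero path gains, as well as Gauss-Markov fading with any correlation of
magnitude less than one.

BS $l$ knows its own fading, and it maps $(\h_l^n,Y_l^n)$ to a message $W_l$ of
$nC_l$ bits. The CP decodes from $W_1,\ldots,W_L$ alone. The users do not know the
fading. All nodes know the codebooks and the fading laws. The sum capacity
$C_{\rm sum}$ is the supremum of the sum rates achievable with vanishing error
probability. Under a \emph{sum backhaul constraint}, the $C_l$ may be chosen freely
subject to $\sum_lC_l\le C$.

\subsection{The Normalize-and-Forward Scheme}

\begin{prop}\label{prop:ach}
Choose any $k$ users and any $k$ BSs. Each chosen user can achieve the rate
$\log P-\kappa$ while each chosen BS uses at most $k(\log P+\kappa)$ bits of
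backhaul per channel use and the other nodes are silent.
\end{prop}

\begin{IEEEproof}
Let the inputs be i.i.d.\ $\mathcal{CN}(0,P)$, and let $\mathbf{H}$ be the
$k\times k$ channel matrix at one time instant. Its divergence from a standard
Gaussian matrix is finite. Under the Gaussian law, $1/|\det\mathbf{H}|$ and each
$1/|h_{li}|$ are integrable. By the variational formula for divergence,
$\log|\det\mathbf{H}|$ and each $\log|h_{li}|$ are therefore integrable under the
true law.

BS $l$ divides its row of $\mathbf{H}$ and its received sample by the entry $h_l^*$
of largest magnitude in that row. Let $\mathbf{B}$ be the matrix of normalized
rows. The BS records the position of $h_l^*$, rounds the other $k-1$ entries to the
grid $P^{-1/2}\mathbb{Z}[i]$, and rounds $Y_l/h_l^*$ to a point
$\hat Y_l\in\mathbb{Z}[i]$. Let $\hat{\mathbf{B}}$ be the rounded matrix, and let
$\lfloor\cdot\rceil$ denote rounding to $\mathbb{Z}[i]$. The integer vector
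$\hat{\mathbf{Y}}-\lfloor\hat{\mathbf{B}}\X\rceil$ has a bounded logarithmic moment,
so its entropy is at most $\kappa$. Hence the record of each BS has entropy at most
$k\log P+\kappa$. It is sent with a lossless code designed for its one-letter law.

Since $\hat{\mathbf{B}}$ is a function of $\mathbf{H}$,
\begin{align*}
I(\X;\hat{\mathbf{B}},\hat{\mathbf{Y}})
&=H(\hat{\mathbf{Y}}|\hat{\mathbf{B}})-H(\hat{\mathbf{Y}}|\hat{\mathbf{B}},\X)\\
&\ge H(\hat{\mathbf{Y}}|\mathbf{H})-\kappa
\ge h(\mathbf{B}\X|\mathbf{H})-\kappa\\
&\ge k\log P-\kappa .
\end{align*}
The information about any $j$ of the inputs is at most $j\log P+\kappa$. By the
chain rule, the information about any $j$ inputs given the others is thus at least
$j\log P-\kappa$. The multiple-access coding theorem now gives the stated rates.
Its proof by thresholding the one-letter information densities needs only the
ergodic theorem, so it applies to fading with memory.
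\end{IEEEproof}

\section{Information and Overhead on the Backhaul}\label{sec:conv}

\subsection{Problem Formulation}

Fix an arbitrary code of length $n$, and let $\X=(\X(1),\ldots,\X(n))$. Define the
\emph{overhead} of BS $l$ as
\begin{equation*}
r_l=H(W_l|\X).
\end{equation*}
This is the part of the backhaul spent on the channel and the noise. The BS messages
are independent given $\X$. For every set $\cS$ of BSs, we therefore have
\begin{equation}\label{eq:id}
I(\X;W_{\cS})=H(W_{\cS})-\sum_{l\in\cS}r_l .
\end{equation}
Fano's inequality then bounds the sum rate $R$ by
\begin{equation}\label{eq:cut}
nR\le I(\X;W_{\cS})+\sum_{l\notin\cS}(nC_l-r_l)+o(n).
\end{equation}
The cut-set bound discards the overheads. Our task is to show that they must be
large whenever the messages are informative.

\subsection{The Resolution of a Base-Station}

Let $m=\lceil\frac12\log P\rceil$ and $\sigma_j=2^{m-j}$ for $0\le j\le m$. These
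scales run from the signal amplitude down to the noise amplitude. A
\emph{resolution} is a vector $v\in\{0,\ldots,m\}^n$. Resolutions are ordered
componentwise, and we write $|v|=2\sum_tv_t$.

Let $[\X]_v$ be the \emph{box} whose $t$th factor is the dyadic cube of side
$\sigma_{v_t}$ in $\mathbb{C}^K=\mathbb{R}^{2K}$ that contains $\X(t)$. A box
determines its own resolution. For a random resolution $V$, jointly distributed
with $\X$, define
\begin{equation*}
\Ex(V)=H([\X]_V)-\E|V| .
\end{equation*}
Roughly speaking, one antenna collects $|V|$ bits at resolution $V$, and $\Ex(V)$ is
the excess of the input entropy over this amount. Choosing a resolution is cheap,
because $H(V)\le n\log(m+1)\lesssim0$.

\begin{lemma}\label{lem:key}
Let $A$ be a random resolution generated from $\X$ independently of the fading and
the noise. For each $l$, there is a resolution $V_l\ge A$, which is a function of
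$(\X,A,W_l)$, such that
\begin{equation}\label{eq:a}
\Ex(V_l)-\Ex(A)\lesssim r_l
\end{equation}
and, for every random resolution $G$,
\begin{equation}\label{eq:b}
H(W_l\,|\,[\X]_G)\lesssim r_l+\E|(V_l-G)^+| .
\end{equation}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:key}.
\end{IEEEproof}

By (\ref{eq:b}), the message carries no information about $\X$ beyond resolution
$V_l$, and at most one antenna's worth of information up to it. By (\ref{eq:a}),
the BS pays for the entire excess entropy up to that resolution. For $k$ Gaussian
users at full resolution, the excess is $(k-1)n\log P$. This is the cost of the
channel ratios in Proposition~\ref{prop:ach}.

\subsection{Combining the Base-Stations}

For $\lambda\in[0,1]^L$ and $\theta\in(0,1)$, let
$\cS_\theta=\{l:\lambda_l<\theta\}$. Define
\begin{equation*}
M(\lambda)=\max_{\cJ:\,|\cJ|\le K}|\cJ|\bigl(1-\lambda(\cJ)\bigr),
\end{equation*}
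where $\cJ$ ranges over sets of BSs, including the empty set.

\begin{prop}\label{prop:conv}
For every code and every $\lambda\in[0,1]^L$,
\begin{equation}\label{eq:conv}
\int_0^1I(\X;W_{\cS_\theta})\,d\theta
\lesssim\sum_l\lambda_lr_l+nM(\lambda)\log P .
\end{equation}
\end{prop}

\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

The proof does not use the independence of the users, and (\ref{eq:cut}) uses only
$H(W_l)\le nC_l$. The converses below thus remain valid if the users cooperate, or
if each BS adapts the length of its message to what it observes.

\section{Capacity at High Signal-to-Noise Ratio}\label{sec:cap}

\subsection{Individual Backhaul Constraints}

Introduce a variable $x_{\cJ}\ge0$ for each set $\cJ$ of at most $K$ BSs. Let $\Psi$
be the value of the linear program
\begin{align}\label{eq:lp}
\max\quad&\sum_{\cJ}|\cJ|\,x_{\cJ}\nonumber\\
\text{s.t.}\quad&\sum_{\cJ}x_{\cJ}\le\log P,\nonumber\\
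&\sum_{\cJ\ni l}|\cJ|\,x_{\cJ}\le C_l,\quad l=1,\ldots,L.
\end{align}

\begin{thm}\label{thm:main}
For the uplink C-RAN with local CSI,
\begin{equation*}
\Psi-\kappa\le C_{\rm sum}\le\Psi+\kappa\log\log P,
\end{equation*}
where $\kappa$ does not depend on $P$ or on $C_1,\ldots,C_L$.
\end{thm}

\begin{IEEEproof}
For each $\cJ$, apply Proposition~\ref{prop:ach} to the BSs in $\cJ$ during a
fraction $x_{\cJ}/(\log P+\kappa)$ of the time. The constraints of (\ref{eq:lp})
make this schedule feasible, and its sum rate is at least $\Psi-2K\kappa$.

For the converse, take $\cS=\cS_\theta$ in (\ref{eq:cut}) and integrate over
$\theta$. BS $l$ lies outside $\cS_\theta$ for a fraction $\lambda_l$ of the values
of $\theta$. The overheads therefore cancel against those in (\ref{eq:conv}), and
\begin{equation}\label{eq:dual}
R\le\sum_l\lambda_lC_l+M(\lambda)\log P+\kappa\log\log P .
\end{equation}
By linear programming duality, $\Psi$ is the minimum of the first two terms over
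$\lambda\ge0$. Lowering a coordinate $\lambda_l>1$ to $1$ leaves $M(\lambda)$
unchanged, so the minimum is attained in $[0,1]^L$.
\end{IEEEproof}

For example, when $K=L=2$, the dual program gives
\begin{multline*}
\Psi=\min\Bigl\{2\log P,\ C_1+C_2,\ \log P+\tfrac12C_1,\\
\log P+\tfrac12C_2,\ \tfrac13(C_1+C_2+2\log P)\Bigr\}.
\end{multline*}
Even if one BS has unlimited backhaul, each bit of the second stream costs two bits
on the other link.

\subsection{Sum Backhaul Constraint}

Let $d(c)$ be the piecewise linear function through the points $(k^2,k)$,
$0\le k\le\min\{K,L\}$, extended as a constant beyond the last point. Equivalently,
\begin{equation*}
d(c)=\min\Bigl\{K,\ L,\ \min_{k=0,1,\ldots}\frac{c+k(k+1)}{2k+1}\Bigr\}.
\end{equation*}

\begin{thm}\label{thm:sum}
Under the sum backhaul constraint $C=c\log P$,
\begin{equation*}
C_{\rm sum}=d(c)\log P+O(\log\log P),
\end{equation*}
uniformly in $c$. The region of achievable multiplexing gains of the users is
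$\{(d_1,\ldots,d_K)\in[0,1]^K:\sum_id_i\le d(c)\}$.
\end{thm}

\begin{IEEEproof}
In (\ref{eq:dual}), the choice $\lambda=0$ gives $M=\min\{K,L\}$. The choice
$\lambda_l=1/(2k+1)$ for all $l$ gives $M\le k(k+1)/(2k+1)$. This proves the upper
bound on the sum rate. Each individual rate is at most $\log P+\kappa$.

Conversely, suppose that $(d_i)\in[0,1]^K$ has sum $k+\theta\le d(c)$, where $k$ is
an integer and $0\le\theta<1$. This vector is a convex combination of $0/1$ vectors
of weights $k$ and $k+1$, in which the latter have total mass $\theta$. Time-share
Proposition~\ref{prop:ach} among the corresponding sets of users, and shorten all
intervals by the factor $\log P/(\log P+\kappa)$. The total backhaul is at most
$((1-\theta)k^2+\theta(k+1)^2)\log P\le C$, and user $i$ obtains the rate
$d_i\log P-O(1)$.
\end{IEEEproof}

With free CSI at the CP, the multiplexing gain is $\min\{c,K,L\}$. With local CSI,
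it is at most $\sqrt c$. The backhaul needed for $k$ streams is thus larger by the
factor $k$, and the $k$th stream alone costs $(2k-1)\log P$. When the backhaul is
the bottleneck, the optimal scheme serves only about $\sqrt c$ users at a time,
however many users and BSs are available.

\subsection{Block Fading}

Suppose now that the channel is constant over blocks of $T$ symbols, and that the
sequence of block values satisfies the assumptions of Section~\ref{sec:pre}.
Constants may now also depend on $T$.

\begin{thm}\label{thm:block}
Let $K\le L$, and let the sum backhaul be $c\log P$ for a fixed $c$. Then
$C_{\rm sum}/\log P\to K$ as $P\to\infty$ if and only if
\begin{equation*}
c\ge K\Bigl(1+\frac{K-1}{T}\Bigr).
\end{equation*}
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:block}.
\end{IEEEproof}

At full multiplexing gain, the backhaul must therefore pay for all $K(K-1)$ channel
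ratios in every coherence block. This overhead equals the payload when $K=T+1$.

\section{Conclusion}\label{sec:end}

This paper determines, to within $O(\log\log P)$ bits, the sum capacity of an uplink
C-RAN in which the CSI must share the backhaul with the data. Under regular fading,
the multiplexing gain grows as the square root of the backhaul, and no coding scheme
improves on scheduling combined with forwarding of the normalized signals and
channels.

These are high-power results. The constant in the gap is large when the fading is
slow, and we do not know whether the $\log\log P$ term is necessary. For block
fading with $T>1$, the exact tradeoff below the full multiplexing gain remains open.
So does the tradeoff for BSs with several antennas.

\appendices

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

We drop the index $l$. The idea is to split the probability of the BS message, as a
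function of the input, into frequency bands, and to let $V$ be the dominant band.
We use twice the fact that $H(U|U')\le\E[-\log Q(U|U')]$ whenever $Q\ge0$ and
$\sum_uQ(u|u')\le1$.

\subsection{A Reference Channel}

Write $\h(t)=\|\h(t)\|u_t$, where $u_t$ is a unit vector. The output can be
generated in two stages as
\begin{equation*}
\zeta_t=u_t^T\X(t)+Z'_t,\qquad Y(t)=\|\h(t)\|\zeta_t+Z''_t,
\end{equation*}
where, given the fading, $Z'_t$ and $Z''_t$ are independent
$\mathcal{CN}(0,(1+\|\h(t)\|^2)^{-1})$. Hence $W$ is generated from $(\h^n,\zeta^n)$
by a kernel that does not depend on $\X$.

Given $\X=x$, define a \emph{reference law} in which the $\h(t)$ are i.i.d.\
$\mathcal{CN}(0,\mathbf{I})$, the $Z'_t$ are i.i.d.\ $\mathcal{CN}(0,1)$, and $W$ is
generated by the same kernel. The divergence of the true law of $(\h^n,\zeta^n)$
from the reference law is at most $\kappa n$. Indeed, the fading contributes at most
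$\kappa n$ because its entropy rate and second moment are finite, and the noise
contributes at most $n\E\log(1+\|\h\|^2)$.

Under the reference law, the $u_t$ are i.i.d.\ uniform on the unit sphere, and the
norms $\|\h(t)\|$ are independent of $(u,\zeta)=(u^n,\zeta^n)$. Let $f_w(u,\zeta)$
be the reference probability of $W=w$ given $(u,\zeta)$. It does not depend on $x$,
and $\sum_wf_w=1$. For real functions of $(u,\zeta)$, put
$\langle f,f'\rangle=\E_u\int ff'\,d\zeta$ with $u$ uniform.

Fix a box $\beta$ of resolution $a$, and let $x^\circ$ be its lowest corner. For
$x\in\beta$, define
\begin{align*}
\omega(u,\zeta)&=\exp\Bigl(-\sum_t|\zeta_t-u_t^Tx_t^\circ|^2/\sigma_{a_t}^2\Bigr),\\
g_w(x)&=\Bigl\langle\omega f_w,\ \prod_t\gamma_1(\zeta_t-u_t^Tx_t)\Bigr\rangle .
\end{align*}
Since $\|x_t-x_t^\circ\|^2\le2K\sigma_{a_t}^2$, the true expectation of
$-\log\omega$ is at most $\kappa n$. Apply the log-sum inequality to the true law
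and to the reference law weighted by $\omega$. This gives
\begin{equation*}
\sum_wP(w|x)\log\frac{P(w|x)}{g_w(x)}\le\kappa n .
\end{equation*}
Taking $\beta=[\X]_A$ and averaging, we obtain
\begin{equation}\label{eq:g}
\E[-\log g_W(\X)]\le r+\kappa n .
\end{equation}

\subsection{The Dominant Band}

Let $\phi_m=\gamma_1$ and, for $j<m$, let
\begin{equation*}
\phi_j=\sum_{i=1}^K(-1)^{i+1}\binom Ki\gamma_{1+i\sigma_j^2}.
\end{equation*}
At time $t$, put $\psi_{t,a_t}=\phi_{a_t}$, and put $\psi_{t,j}=\phi_j-\phi_{j-1}$
for $a_t<j\le m$. Then $\sum_{j\ge a_t}\psi_{t,j}=\gamma_1$. Each $\psi_{t,j}$ is a
linear combination of densities $\gamma_s$ with
\begin{equation}\label{eq:s}
\sigma_j^2\le s\le5K\sigma_j^2,
\end{equation}
and the absolute values of its coefficients sum to at most $2^{K+1}$. For $v\ge a$,
define
\begin{align*}
k_{v,x}(u,\zeta)&=\prod_t\psi_{t,v_t}(\zeta_t-u_t^Tx_t),\\
b_{w,v}(x)&=\langle\omega f_w,k_{v,x}\rangle .
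\end{align*}
Then $g_w=\sum_{v\ge a}b_{w,v}$, and this sum has at most $(m+1)^n$ terms. Let $V$
be a resolution $v\ge A$ that maximizes $|b_{W,v}(\X)|$. By (\ref{eq:g}),
\begin{equation}\label{eq:dom}
\E\bigl[-\log|b_{W,V}(\X)|\bigr]\lesssim r .
\end{equation}

\subsection{Proof of (\ref{eq:b})}

Let $N=\min\{V,G\}$ componentwise, and let $x'$ be the lowest corner of $[\X]_N$.
Write $j=V_t$ and $i=N_t$, so that $\sigma_j\le\sigma_i$ and
$|u_t^T(\X(t)-x'_t)|^2\le2K\sigma_i^2$. From (\ref{eq:s}) and the inequality
$|y-y'|^2\ge|y|^2/2-|y'|^2$, we get
\begin{equation*}
|\psi_{t,j}(\zeta_t-u_t^T\X(t))|
\le\kappa\frac{\sigma_i^2}{\sigma_j^2}\,
\gamma_{10K\sigma_i^2}(\zeta_t-u_t^Tx'_t).
\end{equation*}
Since $0\le\omega\le1$, it follows that
\begin{equation*}
|b_{w,V}(\X)|\le\kappa^n\,2^{|V|-|N|}\,Q(w\,|\,[\X]_N),
\end{equation*}
where
\begin{equation*}
Q(w\,|\,[\X]_N)=\Bigl\langle f_w,\
\prod_t\gamma_{10K\sigma_{N_t}^2}(\zeta_t-u_t^Tx'_t)\Bigr\rangle
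\end{equation*}
is a probability distribution on $w$. By (\ref{eq:dom}),
$H(W|[\X]_N)\lesssim r+\E|(V-G)^+|$. Finally, $[\X]_N$ is a function of $[\X]_G$ and
$V$, and $H(V)\lesssim0$. This proves (\ref{eq:b}).

\subsection{Proof of (\ref{eq:a})}

We first show that the functions $k_{v,x}$ are nearly orthogonal. Their inner
products factor as
$\langle k_{v,x},k_{v,y}\rangle=\prod_t\Gamma_{t,v_t}(x_t-y_t)$, where
\begin{equation*}
\Gamma_{t,j}(\delta)=\E_u\int_{\mathbb{C}}
\psi_{t,j}(\zeta)\,\psi_{t,j}(\zeta-u^T\delta)\,d\zeta .
\end{equation*}
We claim that, for $x,y\in\beta$ and $\delta=x_t-y_t$,
\begin{equation}\label{eq:decay}
|\Gamma_{t,j}(\delta)|\le\kappa\,\sigma_j^{-2}
\bigl(1+\|\delta\|/\sigma_j\bigr)^{-2K-1}.
\end{equation}
If $j=a_t$, then $\|\delta\|\le\sqrt{2K}\sigma_j$. In this case the claim follows
from $\|\psi_{t,j}\|_2^2\le\kappa\sigma_j^{-2}$, a consequence of (\ref{eq:s}).

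Now let $j>a_t$. Normalize the Fourier transform so that
$\hat\gamma_s(\eta)=e^{-s|\eta|^2}$. Then
$\hat\psi_{t,j}(\eta)=p_j(\sigma_j^2|\eta|^2)$, where
\begin{align*}
p_j(\tau)&=e^{-\tau/\sigma_j^2}
\bigl[(1-e^{-4\tau})^K-(1-e^{-\tau})^K\bigr],\quad j<m,\\
p_m(\tau)&=e^{-\tau}(1-e^{-4\tau})^K .
\end{align*}
Apply Plancherel's theorem in $\zeta$. The map $(\eta,u)\mapsto\xi=\bar\eta u$
carries the product of Lebesgue measure on $\mathbb{C}$ and the uniform law on the
sphere to a constant multiple of $\|\xi\|^{2-2K}d\xi$ on $\mathbb{C}^K$. After
rescaling $\xi$ by $\sigma_j$, we obtain
\begin{equation*}
\Gamma_{t,j}(\delta)=\frac{\kappa}{\sigma_j^2}\int_{\mathbb{C}^K}
\frac{p_j(\|\xi\|^2)^2}{\|\xi\|^{2K-2}}\,
e^{2i\,\mathrm{Re}(\xi^T\delta)/\sigma_j}\,d\xi .
\end{equation*}
The function $p_j$ vanishes to order $K$ at zero, so the fraction in the integrand
is a smooth function of $\xi$. Each of its derivatives decays exponentially,
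uniformly in $j$ and $m$. Repeated integration by parts gives (\ref{eq:decay}).

Fix $v\ge a$. Choose an arbitrary point $x_q$ in each box $q\subset\beta$ of
resolution $v$. The envelope in (\ref{eq:decay}) is summable over a grid of spacing
$\sigma_j$ in $\mathbb{R}^{2K}$. Hence the Gram matrix of the functions $k_{v,x_q}$
has absolute row sums, and therefore operator norm, at most
$\kappa^n\prod_t\sigma_{v_t}^{-2}$. As the points are arbitrary, for each $w$,
\begin{equation*}
\sum_q\sup_{x\in q}|b_{w,v}(x)|^2
\le\kappa^n\,\langle\omega f_w,\omega f_w\rangle\prod_t\sigma_{v_t}^{-2}.
\end{equation*}
Moreover,
$\sum_w\langle\omega f_w,\omega f_w\rangle\le\langle\omega,1\rangle
=\prod_t\pi\sigma_{a_t}^2$. Thus
\begin{equation*}
\sum_{w}\sum_{q}\sup_{x\in q}|b_{w,v}(x)|^2\le\kappa^n\,2^{|v|-|a|}.
\end{equation*}
Dividing by the right-hand side gives a sub-probability on the pairs $(q,w)$ for
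each $(\beta,v)$. By (\ref{eq:dom}),
\begin{equation*}
H([\X]_V,W\,|\,[\X]_A,V)\lesssim\E(|V|-|A|)+2r .
\end{equation*}
The left-hand side is at least
\begin{multline*}
H([\X]_V\,|\,[\X]_A,V)+H(W|\X,A,V)\\
\ge H([\X]_V)-H([\X]_A)+r-2H(V).
\end{multline*}
Since $H(V)\lesssim0$, this proves (\ref{eq:a}).

\section{Proof of Proposition \ref{prop:conv}}\label{app:conv}

Choose a random resolution $A$ for which $\Ex(A)$ is within one bit of its infimum
over all joint laws with $\X$. Generate it from $\X$ independently of the fading and
the noise. Cubes of resolution $0$ have side at least $\sqrt P$, so the power
constraint gives $\Ex(0)\le\kappa n$. Hence
\begin{equation}\label{eq:min}
\Ex(A)\lesssim0,\qquad\Ex(G)\ge\Ex(A)-1\ \text{ for all }G.
\end{equation}
Let $V_1,\ldots,V_L$ be given by Lemma~\ref{lem:key}, and put
$F=(A,V_1,\ldots,V_L)$. Note that $H(F)\lesssim0$.

Identify a resolution $v$ with the set of \emph{cells} $\{(t,j):1\le j\le v_t\}$, so
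that $|v|$ is twice the number of its cells. Each cell $e=(t,j)$ carries a
\emph{digit} of $2K$ bits. The digit locates the cube of side $\sigma_j$ that
contains $\X(t)$ within its parent cube. Define
\begin{equation*}
\cJ(e)=\{l:e\in V_l\},\qquad\Lambda(e)=\lambda(\cJ(e)).
\end{equation*}
The set $\cJ(t,j)$ shrinks as $j$ grows. Therefore
\begin{align*}
G_\theta&=A\cup\{e:\Lambda(e)>1-\theta\},\\
G'_\theta&=G_\theta\cup\{e:|\cJ(e)\cap\cS_\theta|>K\}
\end{align*}
are resolutions, and both are functions of $F$.

\subsection{A Lower Bound on the Overhead}

Fix a value $f$ of $F$. For $v\ge A$, let
\begin{equation*}
\Delta(v)=H([\X]_v\,|\,[\X]_A,F=f)-|v|+|A| .
\end{equation*}
List the cells outside $A$ in order of decreasing $\Lambda$. Let $\alpha_e+2$ be the
entropy of the digit of $e$ given $[\X]_A$, the earlier digits, and $F=f$.
Conditioning reduces entropy, so $\sum_{e\in v\setminus A}\alpha_e\le\Delta(v)$.
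Equality holds for each $v=A\cup\{\Lambda>\tau\}$, because its cells outside $A$
form an initial segment of the list. Hence
\begin{equation*}
\int_0^L\Delta(A\cup\{\Lambda>\tau\})\,d\tau
=\sum_{e\notin A}\Lambda(e)\alpha_e\le\sum_l\lambda_l\Delta(V_l).
\end{equation*}
Now average over $F$. For any resolution $G\ge A$ that is a function of $F$, the
average of $\Delta(G)$ is within $H(F)$ of $\Ex(G)-\Ex(A)$. By (\ref{eq:min}), we
may therefore discard any part of the range of integration at a cost $\lesssim0$.
Let $\lambda_*=\min_l\lambda_l$, and keep only $\tau=1-\theta$ with
$\lambda_*<\theta<1$. Using (\ref{eq:a}), we obtain
\begin{equation}\label{eq:over}
\int_{\lambda_*}^1\Ex(G_\theta)\,d\theta
\lesssim\sum_l\lambda_lr_l+(1-\lambda_*)\Ex(A).
\end{equation}

\subsection{An Upper Bound on the Information}

For $\theta\le\lambda_*$, the set $\cS_\theta$ is empty. For $\theta>\lambda_*$,
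equations (\ref{eq:id}) and (\ref{eq:b}) give
\begin{align*}
I(\X;W_{\cS_\theta})
&\le H([\X]_{G'_\theta})
+\sum_{l\in\cS_\theta}\bigl(H(W_l|[\X]_{G'_\theta})-r_l\bigr)\\
&\lesssim H([\X]_{G'_\theta})+\sum_{l\in\cS_\theta}\E|(V_l-G'_\theta)^+| .
\end{align*}
Each cell of $G'_\theta\setminus G_\theta$ adds at most $2K$ bits to the entropy of
the box. Therefore
\begin{equation}\label{eq:info}
I(\X;W_{\cS_\theta})\lesssim\Ex(G_\theta)+2\,\E\sum_e\pi_\theta(e),
\end{equation}
where
\begin{equation*}
\pi_\theta(e)=\begin{cases}
1,&e\in G_\theta,\\
\min\{K,|\cJ(e)\cap\cS_\theta|\},&e\notin G_\theta .
\end{cases}
\end{equation*}

We claim that $\int_{\lambda_*}^1\pi_\theta(e)\,d\theta\le M(\lambda)$ for every
cell. Write $\Lambda=\Lambda(e)$. If $e\in A$ or $\Lambda\ge1-\lambda_*$, the
integral equals $1-\lambda_*\le M(\lambda)$.

Otherwise, consider the indices $l\in\cJ(e)$ with $\lambda_l<1-\Lambda$. Let $\cJ'$
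consist of the $K$ such indices with the smallest $\lambda_l$, or of all of them if
there are fewer than $K$. The integral equals
\begin{equation*}
\Lambda+\sum_{l\in\cJ'}(1-\Lambda-\lambda_l).
\end{equation*}
If $\cJ'$ is empty, this is $\Lambda<1-\lambda_*\le M(\lambda)$. If $|\cJ'|=k\ge1$,
then $\Lambda\ge\lambda(\cJ')$, and the integral is
\begin{equation*}
k-(k-1)\Lambda-\lambda(\cJ')\le k\bigl(1-\lambda(\cJ')\bigr)\le M(\lambda).
\end{equation*}
This proves the claim.

There are $nm$ cells, and $2m\le\log P+2$. Integrating (\ref{eq:info}) and applying
(\ref{eq:over}) gives
\begin{multline}\label{eq:gen}
\int_0^1I(\X;W_{\cS_\theta})\,d\theta\lesssim\sum_l\lambda_lr_l\\
+nM(\lambda)\log P+(1-\lambda_*)\Ex(A).
\end{multline}
Since $\Ex(A)\lesssim0$, the proposition follows.

\section{Proof of Theorem \ref{thm:block}}\label{app:block}

For achievability, apply Proposition~\ref{prop:ach} with $k=K$, and send the channel
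ratios once per block. The total backhaul is $K(T+K-1)\log P+O(1)$ bits per block.
Leaving a fraction $O(1/\log P)$ of the blocks idle absorbs the $O(1)$ term.

For the converse, let $n$ be the number of blocks. Let $\bar\X$ denote all the
inputs, and let $\X(t)$ be the input vector in the last symbol of block $t$. Let $D$
consist of the inputs in the other symbols, rounded to $\mathbb{Z}[i]$. The power
constraint gives $H(D)\le nK(T-1)\log P+\kappa n$.

We repeat Appendices~\ref{app:key} and~\ref{app:conv} with
$r_l=H(W_l|\bar\X)$, with $A$ generated from $\bar\X$, and with $D$ appended to every
box. Only two points change.
\begin{enumerate}
\item The reference law generates the outputs of the first $T-1$ symbols of each
block from the fading and $D$, in place of the true inputs. The rounding errors are
bounded, so this adds at most $\kappa n$ to the divergence. The functions $f_w$ now
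depend on $D$. This is harmless, because both sub-probabilities used in
Appendix~\ref{app:key} are conditioned on a box, and hence on $D$.
\item The first bound in (\ref{eq:min}) becomes $\Ex(A)\lesssim H(D)$.
\end{enumerate}
Thus (\ref{eq:gen}) holds with $\bar\X$ in place of $\X$.

Take $\lambda_l=1/(2K+1)$ for all $l$, and write $I=I(\bar\X;W_1,\ldots,W_L)$.
Multiplying (\ref{eq:gen}) by $2K+1$ gives
\begin{equation*}
2KI\lesssim\sum_lr_l+nK(K+1)\log P+2nK^2(T-1)\log P .
\end{equation*}
By (\ref{eq:id}), $\sum_lr_l\le nTc\log P-I$. By Fano's inequality,
$I\ge nTR-o(n)$. Hence
\begin{multline*}
(2K+1)TR\le\bigl(Tc+K(K+1)+2K^2(T-1)\bigr)\log P\\
+\kappa\log\log P .
\end{multline*}
If $R/\log P\to K$, this forces $Tc\ge K(T+K-1)$.

\end{document}
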